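\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{GMconjecture}{Grone-Merris Conjecture}

\newcommand{\reals}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[A short proof of the Grone-Merris Conjecture]
{A short proof of the Grone-Merris Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Bai proved, by a homotopy argument, the conjecture of Grone and Merris
that the conjugate degree sequence of a graph majorizes its Laplacian
spectrum. We give a short proof based on a discrete maximum principle.
\end{abstract}

The Laplacian matrix $L(G)$ of a simple graph $G$ on $n$ vertices is
symmetric and has non-negative eigenvalues; definitions are recalled in
\S\ref{sec:definitions}. We write $\lambda(G)$ for the sequence
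$$
\lambda_1(G)\ge \lambda_2(G)\ge \dots \ge \lambda_n(G)=0
$$
of these eigenvalues, and $\mathbf d(G)$ for the non-increasing sequence
of degrees.

Sequences of this kind are compared by \emph{majorization}. If
$\mathbf x,\mathbf y\in\reals^n$ are non-increasing, then
$\mathbf x\preccurlyeq\mathbf y$ means that
$$
x_1+\dots+x_k\le y_1+\dots+y_k \quad (1\le k\le n),
$$
with equality for $k=n$. Schur's theorem on the diagonal of a symmetric
matrix gives $\mathbf d(G)\preccurlyeq\lambda(G)$. The Gale-Ryser theorem
gives $\mathbf d(G)\preccurlyeq\mathbf d'(G)$, where the \emph{conjugate
degree sequence} $\mathbf d'(G)=(d_1',\dots,d_n')$ has as its $k$-th term
the number of vertices of degree at least $k$. (Both theorems can be found
in \cite{MOA11}.) Grone and Merris \cite{GroneMerris94} predicted how
these two upper bounds are related.

\begin{GMconjecture}
Every finite simple graph $G$ satisfies
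$$
\lambda(G)\preccurlyeq \mathbf d'(G).
$$
\end{GMconjecture}

This was proved by Bai \cite{Bai11}; see \cite{BrouwerHaemers12} for a
condensed account of his argument. Its main step concerns split graphs.
Following an idea of Katz \cite{Katz05}, Bai deforms the Laplacian to that
of a complete split graph. He shows that a spectral gap persists, that the
invariant subspace above the gap moves continuously, and that a quadratic
matrix equation preserves the signs of its coordinates.

In this paper we obtain the required signs directly, from a maximum
principle for a rank-one modification of the Laplacian. The proof needs no
deformation, no quadratic equation, no information on the position of any
eigenvalue, and no passage to the complement graph.

\medskip

See \cite{Stephen07, Katz05} for special cases preceding Bai's theorem,
and \cite{CCYZ26} for the cases of equality. The extension to simplicial
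complexes proposed in \cite{DuvalReiner02} was disproved in
\cite{Huang26}. Kothari and Tudose \cite{KothariTudose26} deduced
Brouwer's conjecture on Laplacian eigenvalue sums from Bai's theorem, and
proved the reverse implication as well. Their deduction uses Bai's theorem
only through the inequality of Lemma~\ref{lem:key} below, so it too becomes
independent of the homotopy.

\medskip

\noindent\textbf{Attribution:} The central role of split graphs is taken
from \cite{Bai11}, as is the idea of expressing the co-clique coordinates
of eigenvectors through their clique coordinates and then estimating a
trace. The statement of Lemma~\ref{lem:key} is a form of
\cite[Lemma~3.3]{KothariTudose26}, where its proof rests ultimately on
Bai's theorem, and the reduction in \S\ref{sec:main} is also due to Kothari
and Tudose. Our contribution is the direct proof of Lemma~\ref{lem:key}. It
uses Brauer's rank-one shift \cite{Brauer52}, and it was suggested by the
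Wiener-Hopf factorization of Markov generators of Barlow, Rogers and
Williams \cite{BRW80}, in which substochastic matrices like that of
Lemma~\ref{lem:weights} appear. No result of these papers is assumed.

\section{The Laplacian matrix and the conjugate degrees}
\label{sec:definitions}

Let $G=(V,E)$ be a finite simple graph with $n$ vertices. Adjacency is
denoted by $v\sim w$ and the degree of $v$ by $d_v$. We regard vectors as
functions on $V$, and $\one$ is the constant function $1$. The
\emph{Laplacian} $L=L(G)$ and its quadratic form are given by
$$
(Lx)(v)=\sum_{w\sim v}\bigl(x(v)-x(w)\bigr),\qquad
\langle Lx,x\rangle=\sum_{vw\in E}\bigl(x(v)-x(w)\bigr)^2 .
$$
In particular $L\one=0$ and $\Tr(L)=\sum_v d_v$. Counting in two ways the
pairs $(v,a)$ with $1\le a\le\min(d_v,k)$, we get
\begin{equation}\label{eq:conjugate}
\sum_{a=1}^k d_a'=\sum_{v\in V}\min(d_v,k).
\end{equation}

We use three classical facts.

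\begin{theorem}[Fan \cite{Fan49}]\label{thm:fan}
The sum of the $k$ largest eigenvalues of a real symmetric matrix $H$ is
the maximum of $\sum_{a=1}^k\langle Hu_a,u_a\rangle$ over all orthonormal
families $u_1,\dots,u_k$. \qed
\end{theorem}

\begin{theorem}[Gershgorin {\cite[Theorem 6.1.1]{HornJohnson13}}]
\label{thm:gershgorin}
Each eigenvalue $\theta$ of a real square matrix $X$ satisfies
$|\theta-X_{ii}|\le\sum_{l\ne i}|X_{il}|$ for some $i$. Hence
$\mathrm{Re}\,\theta\ge0$ if $X$ has non-positive off-diagonal entries and
non-negative row sums. \qed
\end{theorem}

\begin{theorem}[Separation {\cite[\S 11]{Rockafellar70}}]
\label{thm:separation}
If $p\in\reals^r$ lies outside the convex hull of a finite set
$F\subset\reals^r$, then some $c\in\reals^r$ satisfies
$\langle c,p\rangle>\langle c,q\rangle$ for all $q\in F$. \qed
\end{theorem}

\section{Split graphs}\label{sec:split}

In this section and the next, $G$ is a \emph{split graph}: its vertex set
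is the disjoint union of a clique $V_1$, of size $N\ge1$, and an
independent set $V_2$. The letters $i,l$ always denote vertices of $V_1$,
and $j$ a vertex of $V_2$. Let $e(V_1,V_2)$ be the number of edges joining
the two parts, and let $\lambda_1,\dots,\lambda_r$ be those eigenvalues of
$L$ that are strictly greater than $N$, listed with multiplicity.

We modify the Laplacian so as to cancel the interaction inside the clique.
Define a linear map $B$ on $\reals^V$ by
$$
Bx=\frac1N\bigl(Lx+\sigma(x)\one\bigr),\qquad
\text{where } \sigma(x)=\sum_{l\in V_1}x(l).
$$

\begin{proposition}\label{prop:B}
For $x\in\reals^V$, $i\in V_1$ and $j\in V_2$,
\begin{align}
(Bx)(i)&=x(i)+\frac1N\sum_{j'\in V_2,\ j'\sim i}\bigl(x(i)-x(j')\bigr),
\label{eq:clique}\\
(Bx)(j)&=\frac1N\Bigl(d_j\,x(j)+\sum_{l\in V_1,\ l\nsim j}x(l)\Bigr).
\label{eq:coclique}
\end{align}
Moreover, there are linearly independent vectors
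$z_1,\dots,z_r\in\reals^V$ with $Bz_a=(\lambda_a/N)z_a$.
\end{proposition}

\begin{proof}
The edges of the clique contribute $Nx(i)-\sigma(x)$ to $(Lx)(i)$, which
gives \eqref{eq:clique}. Formula \eqref{eq:coclique} follows from
$(Lx)(j)=d_jx(j)-\sum_{l\sim j}x(l)$.

Take orthonormal eigenvectors $u_1,\dots,u_r$ of $L$ for
$\lambda_1,\dots,\lambda_r$, and put
$$
z_a=u_a+t_a\one,\qquad t_a=\frac{\sigma(u_a)}{\lambda_a-N}.
$$
Then $NBz_a=\lambda_au_a+(\sigma(u_a)+Nt_a)\one=\lambda_az_a$. The $z_a$
are independent because their projections to $\one^\perp$ are the $u_a$.
\end{proof}

The whole conjecture rests on the following inequality, which we prove in
\S\ref{sec:maximum}.

\begin{lemma}\label{lem:key}
For a split graph with a clique $V_1$ of size $N\ge 1$ as above,
$$
\sum_{a=1}^r(\lambda_a-N)\le e(V_1,V_2).
$$
\end{lemma}

\section{The maximum principle}\label{sec:maximum}

We may assume $r\ge1$. Let $U$ be the span of $z_1,\dots,z_r$.

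\begin{lemma}\label{lem:maximum}
If $z\in U$ takes a positive value, then $z$ attains its maximum on $V_1$.
\end{lemma}

\begin{proof}
Write $z=\sum_a c_az_a$ and set $z^{(m)}=\sum_a c_a(N/\lambda_a)^mz_a$ for
integers $m\ge0$. Then
$$
z^{(0)}=z,\qquad z^{(m)}=Bz^{(m+1)},\qquad
z^{(m)}\to0 \text{ as } m\to\infty .
$$
Since $z$ takes a positive value, the numbers $z^{(m)}(v)$, with $m\ge0$
and $v\in V$, have a maximum $h>0$, and it is attained for only finitely
many $m$. Let $m$ be the last of these.

A vertex $j\in V_2$ has $N-d_j$ non-neighbors in $V_1$. So
\eqref{eq:coclique} expresses $z^{(m)}(j)$ as a convex combination of
values of $z^{(m+1)}$, all of which are less than $h$. Therefore
$z^{(m)}(i)=h$ for some $i\in V_1$.

If $m\ge1$, apply \eqref{eq:clique} to $x=z^{(m)}$. Every term of the sum
is non-negative, so $z^{(m-1)}(i)\ge h$, and hence $z^{(m-1)}(i)=h$.
Repeating this step, we reach $z(i)=h$.
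\end{proof}

\begin{lemma}\label{lem:weights}
There are numbers $w_{jl}\ge0$, for $j\in V_2$ and $l\in V_1$, such that
$$
\sum_{l\in V_1}w_{jl}\le1
\quad\text{and}\quad
z(j)=\sum_{l\in V_1}w_{jl}\,z(l)
\quad\text{for all } j\in V_2,\ z\in U.
$$
\end{lemma}

\begin{proof}
Attach to each vertex $v$ the point
$p_v=(z_1(v),\dots,z_r(v))\in\reals^r$. The assertion is that each $p_j$
lies in the convex hull of $0$ and the points $p_l$, $l\in V_1$. If some
$p_j$ did not, Theorem~\ref{thm:separation} would give a vector
$z=\sum_a c_az_a$ with $z(j)>0$ and $z(j)>z(l)$ for all $l\in V_1$. This is
excluded by Lemma~\ref{lem:maximum}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $X$ be the $N\times N$ matrix acting on $\reals^{V_1}$ by
$$
(Xy)(i)=\sum_{j\in V_2,\ j\sim i}
\Bigl(y(i)-\sum_{l\in V_1}w_{jl}\,y(l)\Bigr),
$$
and let $y_a$ be the restriction of $z_a$ to $V_1$. By
Lemma~\ref{lem:weights}, a vector of $U$ is determined by its restriction
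to $V_1$, so $y_1,\dots,y_r$ are independent. By the same lemma and
\eqref{eq:clique},
$$
(Xy_a)(i)=\sum_{j\in V_2,\ j\sim i}\bigl(z_a(i)-z_a(j)\bigr)
=N(Bz_a-z_a)(i)=(\lambda_a-N)\,y_a(i).
$$
Thus the numbers $\lambda_a-N$ are $r$ of the $N$ eigenvalues of $X$,
counted with algebraic multiplicity.

The off-diagonal entries of $X$ are non-positive since $w_{jl}\ge0$, and
its row sums are non-negative since $\sum_l w_{jl}\le1$. By
Theorem~\ref{thm:gershgorin}, the remaining eigenvalues have non-negative
real parts. Consequently
$$
\sum_{a=1}^r(\lambda_a-N)\le\Tr(X)
=\sum_{i\in V_1}\ \sum_{j\in V_2,\ j\sim i}(1-w_{ji})\le e(V_1,V_2).
\qedhere
$$
\end{proof}

\section{Proof of the Grone-Merris Conjecture}\label{sec:main}

Now let $G=(V,E)$ be any finite simple graph, and fix $1\le k\le n$. By
\eqref{eq:conjugate}, the inequality to be proved is
\begin{equation}\label{eq:goal}
\sum_{a=1}^k\lambda_a(G)\le\sum_{v\in V}\min(d_v,k).
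\end{equation}
For $k=n$ both sides equal $\Tr(L(G))$, which is the equality required in
the definition of majorization.

Put $V_1=\{v:d_v\ge k\}$, $V_2=V\setminus V_1$ and $N=|V_1|$. If $N=0$, the
right side of \eqref{eq:goal} is $\Tr(L(G))$ and the inequality is clear.
Assume $N\ge1$, and let $E_2$ be the set of edges of $G$ inside $V_2$.
Deleting $E_2$ and adding all missing edges inside $V_1$ produces a split
graph $\widehat G$, with the same edges between $V_1$ and $V_2$ as $G$.

Let $u_1,\dots,u_k$ be orthonormal eigenvectors of $L(G)$ for its $k$
largest eigenvalues. For any two vertices $v\ne w$, Bessel's inequality
gives $\sum_a(u_a(v)-u_a(w))^2\le2$. Every edge of $G$ belongs to
$\widehat G$ or to $E_2$, so by Theorem~\ref{thm:fan}
$$
\sum_{a=1}^k\lambda_a(G)
\le\sum_{a=1}^k\langle L(\widehat G)u_a,u_a\rangle+2|E_2|
\le\sum_{a=1}^k\lambda_a(\widehat G)+2|E_2|.
$$
Lemma~\ref{lem:key}, applied to $\widehat G$, gives
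$$
\sum_{a=1}^k\lambda_a(\widehat G)
\le kN+\sum_{a:\ \lambda_a(\widehat G)>N}
\bigl(\lambda_a(\widehat G)-N\bigr)
\le kN+e(V_1,V_2).
$$
Finally, $e(V_1,V_2)+2|E_2|$ is the sum of the degrees in $G$ of the
vertices of $V_2$. Therefore
$$
\sum_{a=1}^k\lambda_a(G)\le kN+\sum_{v\in V_2}d_v
=\sum_{v\in V}\min(d_v,k).
$$
This is \eqref{eq:goal}, and so $\lambda(G)\preccurlyeq\mathbf d'(G)$.
\qed

\end{document}
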